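# The exact light cone of the Fibonacci XY chain at every coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sub-ballistic Lieb–Robinson bound for the isotropic XY chain in a Fibonacci field of arbitrary strength $\lambda>0$, and we compute the optimal light-cone exponent in closed form. It equals the upper transport exponent of the Fibonacci Hamiltonian, and it has a corner at $\lambda\approx3.59$. The main step is a sharp estimate for the band lengths of the periodic approximants. We also correct the tail of the bound stated in the literature.

## 1. Introduction and results

Let $\varphi=(1+\sqrt5)/2$, $\lambda>0$, $\omega\in[0,1)$, and
$$h_x=\lambda\,\mathbf 1_{[1-1/\varphi,\,1)}(x/\varphi+\omega \bmod 1).$$
The Fibonacci XY chain is
$$H_N=-\sum_{x=1}^{N-1}(\sigma^1_x\sigma^1_{x+1}+\sigma^2_x\sigma^2_{x+1})+\sum_{x=1}^Nh_x\sigma_x^3,\qquad A(t)=e^{itH_N}Ae^{-itH_N}.$$
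For an interval $\Lambda\subset\mathbb Z$, let $\mathfrak h_\Lambda$ be the restriction to $\ell^2(\Lambda)$ of $(\mathfrak h\psi)_x=\psi_{x+1}+\psi_{x-1}+h_x\psi_x$. Let $(e_n)$ be the standard basis. Positive constants $c,C$ depend only on $\lambda$. The notation $O(t^{-\infty})$ means $O(t^{-p})$ for every $p$.

Put $U_n(t)=\langle e_n,e^{-it\mathfrak h_{[1,\infty)}}e_1\rangle$. The upper transport exponent $\alpha_u^+$ is the infimum of the $\beta>0$ for which $\sum_{n>t^\beta}|U_n(t)|^2=O(t^{-\infty})$. Its time-averaged whole-line versions $\tilde\alpha_u^\pm$ are obtained from
$$\frac1{p\log T}\log\Big(\frac2T\int_0^\infty e^{-2t/T}\sum_n|n|^p|\langle e_n,e^{-it\mathfrak h_{\mathbb Z}}e_0\rangle|^2dt\Big)$$
by taking the upper or lower limit as $T\to\infty$ and then letting $p\to\infty$.

### Previous results

Damanik, Lemm, Lukic and Yessen [1, 2] identified $\alpha_u^+$ as the light-cone exponent. For observables at distance $d$ and every $\beta>\alpha_u^+$, they state the bound
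$$\|[A(t),B]\|\le C\|A\|\|B\|e^{-\xi(d-vt^\beta)}.\tag{LR$_\beta$}$$
The main theorem of [1] is restricted to $\lambda\ge8$ because $\alpha_u^+<1$ was not known for all couplings. The best results on the exponent that I know are the following.

- Damanik and Tcheremchantsev [3, 4] proved for $\lambda\geq 8$ that it lies between $2\log\varphi/\log(2\lambda+22)$ and $2\log\varphi/\log\frac12\big(\lambda-4+\sqrt{(\lambda-4)^2-12}\big)$.
- Damanik and Gorodetski [5] proved $1-O(\lambda^2)\le\tilde\alpha_u^\pm\le1$ for small $\lambda$.
- Damanik, Gorodetski and Yessen [6, Theorem 1.6] proved, for all $\lambda>0$ and all $\omega$, that
$$\tilde\alpha_u^\pm=\frac{\log\varphi}{\inf_p\operatorname{Lyap}^u(p)}.\tag{1}$$
Here $p$ runs over all periodic orbits of the trace map on its invariant surface, given in (4) below, and $\operatorname{Lyap}^u$ is the positive Lyapunov exponent. They did not evaluate the infimum. They used orbits of periods four and six to bound $\tilde\alpha_u^\pm$ from below.

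### New results

Define
$$\chi=\min\Big\{\frac13\operatorname{arsinh}\Big(2+\frac{\lambda^2}2\Big),\ \frac12\operatorname{arcosh}\Big(\sqrt{\lambda^2+\tfrac{25}4}-1\Big)\Big\},\qquad \alpha=\frac{\log\varphi}{\chi}.\tag{2}$$
Both entries of the minimum equal $\log\varphi$ at $\lambda=0$ and increase strictly. Hence $\alpha$ is strictly decreasing, and $0<\alpha<1$ for every $\lambda>0$.

**Theorem 1.** Let $\lambda>0$. For all $\omega$, $N$, $t\in\mathbb R$ and $d\ge1$, all $A$ supported in $[1,x]$ and all $B$ supported in $[x+d,N]$,
$$\|[A(t),B]\|\le C\|A\|\|B\|\,T^6\exp\Big(-c\min\Big\{d,\ \Big(\frac d{T^\alpha}\Big)^{\frac1{1-\alpha}}\Big\}\Big),\qquad T=1+|t|.\tag{3}$$

To state optimality, let $\mathcal C(d,t)$ be the supremum of $\|[A(t),B]\|$ over $N>d$ and over observables of norm one at the sites $1$ and $1+d$.

**Theorem 2.** For every $\lambda>0$ and every $\omega$:

(a) $\alpha_u^+=\tilde\alpha_u^+=\tilde\alpha_u^-=\alpha$, and the infimum in (1) equals $\chi$.

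(b) If $0<\beta<\alpha$, then $\sup_{d\ge t^\beta}\mathcal C(d,t)$ is not $O(t^{-\infty})$.

(c) There is no $\xi>0$ such that $\sup_{0\le t\le Md}\mathcal C(d,t)=O(e^{-\xi d})$ for every fixed $M$.

By (b), the exponent in $T^\alpha$ cannot be lowered. By (c), the outer power $1/(1-\alpha)$ cannot be raised. I do not claim that the prefactor $T^6$ is optimal.

Part (c) also shows that (LR$_\beta$), with $\xi$ independent of $t$, fails for every $\beta<1$. So [1, 2] locate the light cone correctly, but the tail stated there must be replaced, as it is in (3). We use no theorem from those papers.

The two entries of (2) are easy to compare. If $r$ is twice the hyperbolic sine of an entry, then $4+\lambda^2$ equals $r^3+3r$ for the first and $(r^2+1)(r^2+7)/4$ for the second. These polynomials differ by $(r-1)(r^3-3r^2+5r-7)/4$. So the entries cross once, transversally, at $\lambda_c\approx3.5905$, and the first is the smaller for $\lambda<\lambda_c$. In particular,
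$$\alpha=1-\frac{\lambda^2}{6\sqrt5\log\varphi}+O(\lambda^4)\quad(\lambda\to0),\qquad \alpha<\tfrac12\iff\lambda>\sqrt{14}.$$
At $\lambda=8$ we get $\alpha\approx0.358$, whereas the upper bound of [3] is about $0.876$.

### The key estimate

Define words $W_0=\mathtt b$, $W_1=\mathtt a$, $W_{k+1}=W_kW_{k-1}$, where $\mathtt a$ and $\mathtt b$ stand for the potential values $\lambda$ and $0$. Let $x_k(E)$ be the trace of the transfer matrix over $W_k$, and put $D=4+\lambda^2$. Then $x_0=E$ and $x_1=E-\lambda$, and with $x_{-1}=2$,
$$x_{k+1}=x_kx_{k-1}-x_{k-2},\qquad x_{k+1}^2+x_k^2+x_{k-1}^2-x_{k+1}x_kx_{k-1}=D.\tag{4}$$
By Floquet theory, all roots of $x_k(E)=y$ are real when $y\in[-2,2]$. The $j$th root $E_j(\lambda,y)$ is continuous in $(\lambda,y)$. The intervals $E_j(\lambda,[-2,2])$ are the *bands* of $x_k$.

**Theorem 3.** Every band of $x_k$ has length at most $Ce^{-\chi k}$.

Sections 2 and 3 prove Theorem 3. Sections 4 and 5 deduce Theorems 1 and 2.

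## 2. An expanding quadratic form along a band

The coding below is a version of Raymond's coding for $\lambda>4$ [9]. The persistence of band types to all couplings is due to Band, Beckus and Loewy [10]. We prove directly the version we need. The use of monotone quadratic forms to bound expansion follows Wojtkowski [11].

Fix $k\ge6$ and a band index $j$. At the *base point* $\lambda=5$, $E=E_j(5,0)$, list the indices $n\in[-1,k]$ with $|x_n|\le2$:
$$-1=n_0<n_1<\dots<n_m=k.$$
Each difference $n_{i+1}-n_i$ is 1 or 2. Indeed, if $|x_{n-1}|\le2<|x_n|,|x_{n+1}|$, then (4) inductively makes all later traces exceed 2 in modulus. No two consecutive differences equal 1, since three consecutive traces in $[-2,2]$ would force $D\le20$.

We keep these indices for all $(\lambda,y)\in(0,\infty)\times[-2,2]$ and set $v_i=x_{n_i}(E_j(\lambda,y))$. The *link* $(i,i+1)$ is *long* if $n_{i+1}-n_i=2$ and *short* otherwise. A *node* $i$ with $0<i<m$ is *single* if both of its links are long, and *paired* otherwise.

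At node $i$ write $(u,v,w)=(v_{i-1},v_i,v_{i+1})$.

- At a single node, put $z=x_{n_i-1}$ and $z'=x_{n_i+1}$. Then $u=vz-z'$ and $w=vz'-z$.
- At a paired node, let $z=z'$ be the trace skipped by its long link. Then $u+w=vz$.

Set
$$S_i^-=2z-uv,\qquad S_i^+=2z'-vw,\qquad V_i=4-v_i^2.$$
By (4),
$$(S_i^\pm)^2=V_iV_{i\pm1}+4\lambda^2.\tag{5}$$
Also $S_{i+1}^-=S_i^+$ on a long link and $S_{i+1}^-=-S_i^+$ on a short link. Let $\varsigma_i$ be the sign of $S_i^-S_i^+$.

**Lemma 1.** For all $(\lambda,y)$ and $0<i<m$ we have $|v_i|<2$. Moreover, $\varsigma_iv_i>-1$ at single nodes and $\varsigma_i=1$ at paired nodes.

*Proof.* Consider the weak form of these conditions, with non-strict inequalities. It implies $|S_i^\pm|\ge2\lambda$ by (5), so it defines a closed set of parameters.

This set contains the base point. There $|z|,|z'|>2$, so $S^-$ and $S^+$ have the signs of $z$ and $z'$. At a single node, $vz=z'+u$ has the sign of $z'$, so $\varsigma v>0$.

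The weak form implies the strict form. Indeed, $S^-+\varsigma S^+\ne0$, while
$$S^-+\varsigma S^+=\begin{cases}(2-\varsigma v)(1+\varsigma v)(z+\varsigma z')&\text{at a single node},\\(4-v^2)z&\text{at a paired node}.\end{cases}$$
So the set is also open. Since the parameter space is connected, the lemma follows. ∎

From now on $\lambda$ is fixed, $E$ lies in the band, and a dot denotes $d/dE$.

**Lemma 2.** At every node,
$$\frac{\dot v_{i-1}}{S_i^-}+\frac{\dot v_{i+1}}{S_i^+}=\frac{M_i}{V_i}\dot v_i,\qquad M_i=\begin{cases}3+\dfrac{2\lambda^2v_i(v_i^2-1)}{S_i^-S_i^+}&\text{(single)},\\[2ex] 2+\dfrac{2\lambda^2v_i^2}{S_i^-S_i^+}&\text{(paired)}.\end{cases}$$

*Proof.* At a single node, $S^-=(2-v^2)z+vz'$ and $S^+=(2-v^2)z'+vz$. Therefore
$$S^+\dot u+S^-\dot w=(zS^++z'S^-)\dot v+(v^2-1)\big[(2z-vz')\dot z+(2z'-vz)\dot z'\big].$$
Differentiating $z^2+z'^2+v^2-vzz'=D$ shows that the bracket equals $(zz'-2v)\dot v$. Using the same relation to eliminate $z^2+z'^2$, we get
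$$S^+\dot u+S^-\dot w=\big(3zz'+v(D+2-3v^2)\big)\dot v,$$
$$S^-S^+=(4-v^2)zz'+v(2-v^2)(D-v^2).$$
At a paired node, $u+w=vz$ and $uw=z^2+v^2-D$. These give
$$S^+\dot u+S^-\dot w=2(z^2-v^2)\dot v,\qquad S^-S^+=(4-v^2)z^2-v^2(D-v^2).$$
Eliminating $zz'$ in the first case and $z^2$ in the second proves the lemma. ∎

We now split $M_i$ between the two links at node $i$, using weights $b_i^\pm$ and a number $\gamma_i$. We write $r_\pm=\max(\pm r,0)$.

- At a single node, $b_i^\pm=3/2$ and $\gamma_i=\frac16|v_i|(1-v_i^2)_+$. Note that $\gamma_i\le1/15$.
- At a paired node, the weight is $b_L=1+2/D$ on the long link and $b_S=1-2/D$ on the short link, and $\gamma_i=0$.

Put
$$\tau_i^\pm=b_i^\pm\Big(1-\gamma_i\frac{4\lambda^2}{(S_i^\pm)^2}\Big)\ge\frac12.$$
Then $M_i\ge\tau_i^-+\tau_i^+$. At paired nodes, and at single nodes with $|v_i|\ge1$, this holds because the fraction in $M_i$ is nonnegative by Lemma 1. At the remaining nodes it follows from $2/|S^-S^+|\le(S^-)^{-2}+(S^+)^{-2}$.

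For a link $(i,i+1)$ with $1\le i\le m-2$, write $b=b_i^+$, $b'=b_{i+1}^-$, $\gamma=\gamma_i$, $\gamma'=\gamma_{i+1}$, and
$$q=\frac{4\lambda^2}{V_iV_{i+1}},\qquad\eta=\frac q{1+q},\qquad X=bb'(1+q)(1-\gamma\eta)(1-\gamma'\eta).\tag{6}$$
By (5), $X=(S_i^+)^2\tau_i^+\tau_{i+1}^-/(V_iV_{i+1})$. Expanding (6) gives
$$X=bb'\big[1+(1-\gamma)(1-\gamma')q-\gamma\gamma'\eta\big]\ge bb'.\tag{7}$$
In particular $X>1$ on long links. Define $G_i=\operatorname{arcosh}\sqrt X$ on a long link and $G_i=\operatorname{arsinh}\sqrt X$ on a short link.

**Lemma 3.** $|\dot v_{m-1}\dot v_m|\ge\frac\lambda4\exp\big(2\sum_{i=1}^{m-2}G_i\big)$.

*Proof.* By Lemma 2 we may define
$$Q_i=\frac{\dot v_i\dot v_{i+1}}{S_i^+}-\frac{\tau_i^+}{V_i}\dot v_i^2=\frac{M_i-\tau_i^+}{V_i}\dot v_i^2-\frac{\dot v_{i-1}\dot v_i}{S_i^-}.$$
Since $\dot v_0=0$ and $\dot v_1=1$, we have $Q_1\ge1/8$.

Suppose $Q_i>0$. Then $Z=\tau_i^+\dot v_i^2/V_i>0$ and $\dot v_i\dot v_{i+1}/S_i^+=Q_i+Z$. Taking the upper sign for a long link and the lower sign for a short link,
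$$\begin{aligned}Q_{i+1}&\ge X\frac{(Q_i+Z)^2}Z\mp(Q_i+Z)\\&=\frac{XQ_i^2}Z+(X\mp1)Z+(2X\mp1)Q_i\\&\ge\big(\sqrt X+\sqrt{X\mp1}\big)^2Q_i=e^{2G_i}Q_i.\end{aligned}$$
Finally, $Q_{m-1}\le|\dot v_{m-1}\dot v_m|/(2\lambda)$. ∎

## 3. The minimal expansion rate

Define $P>1$ and $a\in(1/\varphi,1)$ by $D=P^2+3P$ and $a^2=P(1-a)$. Put $s=2P+1=\sqrt{4\lambda^2+25}-2$. Then
$$\lambda^2=\frac{(2-a)^2(a^2+a-1)}{(1-a)^2},\qquad s=\frac{2a^2-a+1}{1-a}.\tag{8}$$
With $\delta=\log\frac4{4-a^2}$, we have
$$a^2\le0.39P,\qquad\delta\le e^\delta-1\le\frac{a^2}3\le\frac13,\qquad\frac4D\le\frac1P,\qquad3\le s\le\frac34D.\tag{9}$$
Set $\ell_2=\operatorname{arcosh}(s/2)$ and $\ell_3=\operatorname{arsinh}(D/2)$, so that $\chi=\min(\ell_2/2,\ell_3/3)$. Also set
$$\ell_L=\operatorname{arcosh}(b_L\sqrt D/2),\qquad\ell_S=\operatorname{arsinh}(b_S\sqrt D/2).$$
Since $\sinh\ell_L=\cosh\ell_S=\sqrt{D/4+1/D}$, the addition formula for $\sinh$ gives $\ell_L+\ell_S=\ell_3$.

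We compare each node with the reference value $|v_i|=a$ if it is single and $v_i=0$ if it is paired. Accordingly, put
$$r_i=\log\frac{4-a^2}{V_i}\ge-\delta\quad\text{(single)},\qquad r_i=\log\frac4{V_i}\ge0\quad\text{(paired)}.$$
The next lemma says that a deficit at a single node forces a larger surplus at its neighbours.

**Lemma 4.** If $1<i<m-1$ is a single node with $\nu\in\{0,1,2\}$ paired neighbours, then
$$r_{i-1}+r_{i+1}+sr_i\ge\nu\delta.$$

*Proof.* Since $\log\frac{4-a^2}{4-x^2}\ge\frac{x^2-a^2}{4-a^2}$, it suffices to show
$$u^2+w^2+sv^2\ge(s+2)a^2.\tag{10}$$
By changing the signs of $u,v,z'$, we may assume $v\ge0$. We have
$$u+w=(v-1)(z+z'),\qquad u-w=(v+1)(z-z'),$$
$$(2-v)(z+z')^2+(2+v)(z-z')^2=4(D-v^2).$$
For $0\le v\le1$ we have $\frac{(1+v)^2}{2+v}\ge\frac12\ge\frac{(1-v)^2}{2-v}$. Hence $u^2+w^2\ge2F(v)$, where
$$F(v)=\frac{(1-v)^2(D-v^2)}{2-v}=v^3-3v+2+\lambda^2\Big(\frac1{2-v}-v\Big).$$
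The function $F$ is convex on $[0,1]$, and (8) gives $F(a)=a^2$ and $F'(a)=-sa$. So $2F(v)+sv^2$ is minimal at $v=a$, which proves (10) for $v\le1$. For $v>1$, use $sv^2\ge s=2F(1)+s\ge(s+2)a^2$. ∎

Let $q_j=\frac{\lambda^2}4e^{j\delta}$ and $\eta_j=q_j/(1+q_j)$ for $j=0,1,2$. A link with $j$ single ends has $q=q_je^{r_i+r_{i+1}}$. Put
$$\theta=1+P/3,\qquad\tilde r_i=(r_i)_+-\theta\,(r_i)_-.$$

**Lemma 5.** A link with no single end has $G_i\ge\ell_L$ if it is long and $G_i\ge\ell_S$ if it is short. Moreover, there are $\kappa_1,\kappa_2\in[0.4\eta_2,\,0.7\eta_2]$, depending only on $\lambda$, such that with $\kappa=\min(\kappa_1,\kappa_2)$,
$$G_i\ge\begin{cases}\ell_2+\kappa_2(\tilde r_i+\tilde r_{i+1})&\text{for two single ends},\\[1ex]\frac12(\ell_2+\ell_L)+\kappa_1(\tilde r_i+\tilde r_{i+1})-\kappa\delta/s&\text{for one single end}.\end{cases}$$

*Proof.* With no single end, $X=b^2(1+q)\ge b^2D/4$, which gives the first claim.

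Now let the link have $j\in\{1,2\}$ single ends. It is long, so $G_i=g(X)$ with $g(X)=\operatorname{arcosh}\sqrt X$. Regard $X$ in (6) as a function of $q>0$ and $\gamma,\gamma'\in[0,1/15]$. Differentiation gives
$$(1-\gamma-\gamma')\eta\le\frac{\partial\log X}{\partial\log q}\le\eta,\qquad0\le-\frac{\partial\log X}{\partial\gamma}\le\frac{15}{14}\eta,\tag{11}$$
and the same for $\gamma'$. Also
$$\frac{dg}{d\log X}=\frac12\sqrt{\frac X{X-1}}.\tag{12}$$
This derivative is decreasing in $X$, and it lies in $[0.5,0.7]$ when $X\ge9/4$.

*Step 1: freezing $\gamma$.* Let $\gamma_*=a(1-a^2)/6$. The function $y\mapsto\sqrt y(1-y)$ is concave. Its slope at $a^2$ is $-(3a^2-1)/(2a)$, which lies in $[-a^2,0]$ because $2a^3-3a^2+1=(1-a)^2(2a+1)$. At a single node, $(a^2-v_i^2)_+\le4(r_i)_-$. Hence
$$\gamma_i\le\gamma_*+\tfrac23a^2(r_i)_-\le\gamma_*+0.26P\,(r_i)_-.$$
Since $\frac{15}{14}\le\frac54\cdot\frac{13}{15}$, (11) shows that lowering $\gamma$ by some amount and $\log q$ by $5/4$ times that amount does not increase $X$. Raising $\gamma$ does not increase $X$ either. As $\frac54\cdot0.26<\frac13$, we obtain a lower bound for $X$ by using $\gamma_*$ at each single end and replacing $q$ by $q_je^{\tilde r_i+\tilde r_{i+1}}$.

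*Step 2: convexity.* With $\gamma,\gamma'$ frozen in this way,
$$\frac{d\,g(X)}{d\log q}=\frac{dX/dq}{2\sqrt{(X/q)\,((X-1)/q)}}.$$
By (7), the numerator is positive and nondecreasing in $q$, and the denominator is decreasing. So $g(X)$ is convex in $\log q$. Let $X_j$ be the value of $X$ at $q=q_j$, and let $\kappa_j$ be the above derivative there. Then
$$G_i\ge g(X_j)+\kappa_j(\tilde r_i+\tilde r_{i+1}).$$

*Step 3: reference values and slopes.* By (8),
$$\sqrt{1+q_2}=\frac{a(1+a)}{(1-a)(2+a)},\qquad\eta_2=\frac{4(a^2+a-1)}{a^2(1+a)^2}.$$
Therefore
$$\sqrt{X_2}=\frac32(1-\gamma_*\eta_2)\sqrt{1+q_2}=\frac{(2+a)(2a^2-a+1)}{2(1-a)(2+a)}=\frac s2.$$
So $g(X_2)=\ell_2$ and $X_2\ge9/4$. Also
$$X_1=\frac32b_L\big(1+(1-\gamma_*)q_1\big)\ge\frac32\cdot\frac{3+2q_0}{2+2q_0}\Big(1+\frac{14}{15}q_0\Big)\ge\frac94.$$
Now (11) and (12) give $\kappa_1,\kappa_2\le0.7\eta_2$, together with $\kappa_2\ge\frac{13}{30}\eta_2$ and $\kappa_1\ge\frac7{15}\eta_1$. Since $1-\eta_2\le1-\eta_0=4/D$, (9) gives
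$$\eta_2/\eta_1=1+(e^\delta-1)(1-\eta_2)\le1.13.$$
Thus both slopes are at least $0.4\eta_2$.

*Step 4: the value $g(X_1)$.* Let
$$Y=\cosh\ell_2\cosh\ell_L=\tfrac32b_L(1-\gamma_*\eta_2)\sqrt{(1+q_0)(1+q_2)}.$$
Concavity of $g$ in $\log X$ gives $g(Y)\ge\frac12(\ell_2+\ell_L)$. The second derivative of $\log(1+q)$ with respect to $\log q$ is $\eta(1-\eta)$, which is at most $4\eta_2/D$ on $[q_0,q_2]$. Using $\eta_1\le\eta_2$, we get
$$\log\frac Y{X_1}\le\frac12\log\frac{(1+q_0)(1+q_2)}{(1+q_1)^2}\le\frac{2\eta_2\delta^2}D.$$
By (9), $s\delta/D\le1/4$. So (12) gives
$$g(Y)-g(X_1)\le1.4\,\eta_2\delta^2/D\le0.35\,\eta_2\delta/s\le\kappa\delta/s.\qquad∎$$

**Lemma 6.** $\sum_{i=1}^{m-2}G_i\ge\chi k-C$.

*Proof.* Call $\ell_L$, $\ell_S$, $\ell_2$ and $\frac12(\ell_2+\ell_L)$ the main terms in Lemma 5. Up to bounded end effects, they add up to $\ell_2$ for each single node and $\ell_3/2$ for each paired node. Similarly, a single node contributes $2$ to $k$ and a paired node contributes $3/2$. So the main terms sum to at least $\chi k-C$.

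We distribute the remaining terms among the single nodes. From a link joining single nodes $i$ and $i'$, node $i$ receives $\kappa_2\big((r_{i'})_+-\theta(r_i)_-\big)$, and $i'$ receives the symmetric amount. From a link with one single end, that end receives the whole remainder. The nodes $1$ and $m-1$ receive at least $-C$.

We claim that every other single node $i$ receives a nonnegative total. Let $R=(r_{i-1})_++(r_{i+1})_+$, so that $R+sr_i\ge\nu\delta$ by Lemma 4.

Suppose $r_i\ge0$. The claim is clear if $\nu=0$. Otherwise the total is at least $\kappa(R+r_i-\nu\delta/s)\ge0$.

Suppose $r_i=-\rho<0$. Then $\rho\le\delta$ and $R\ge s\rho+\nu\delta$. Note that $s-2\theta=\frac43P-1>0$.

- If $\nu=0$, the total is at least $\kappa_2(s-2\theta)\rho\ge0$.
- If $\nu=2$, it is at least $\kappa_1\big((s-2\theta)\rho+2\delta\big)-2\kappa\delta/s\ge0$.
- If $\nu=1$, use $\kappa_1+\kappa_2\le\frac{11}4\kappa$ and $s-\frac{11}4\theta=\frac{13}{12}P-\frac74\ge-\frac23$. The total is at least
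$$\kappa\Big(s\rho+\delta-\frac{11}4\theta\rho-\frac\delta s\Big)\ge\kappa\delta\Big(1-\frac23-\frac13\Big)=0.\qquad∎$$

*Proof of Theorem 3.* By Lemmas 3 and 6, the derivatives $\dot v_{m-1}$ and $\dot v_m$ do not vanish on the band, and $|\dot v_{m-1}|+|\dot v_m|\ge ce^{\chi k}$ there. So $v_{m-1}$ and $v_m$ are monotone on the band, with values in $[-2,2]$. Integrating shows that the band has length at most $8c^{-1}e^{-\chi k}$. The cases $k<6$ are absorbed into the constant. ∎

## 4. Proof of Theorem 1

We use the following standard facts.

- The spectrum $\Sigma$ of $\mathfrak h_{\mathbb Z}$ does not depend on $\omega$. For every $k$, it is covered by the bands of $x_k$ and $x_{k+1}$ [7].
- For every $\omega$, the finite subwords of $(h_x)$ are those of the Fibonacci word. Each subword of length $n$ occurs in every window of length $Cn$ (linear recurrence [12]).
- The cube $W_k^3$ is a subword for every $k\ge3$. Indeed, $W_3^3=\mathtt{abaabaaba}$ occurs in $W_7$, and the substitution $\mathtt a\to\mathtt{ab}$, $\mathtt b\to\mathtt a$ maps $W_k$ to $W_{k+1}$.

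For a finite nonempty interval $J$ and $0<\varepsilon\le1$, put
$$p_J(z)=\det(z-\mathfrak h_J),\qquad\Delta_J(\varepsilon)=\inf_{E\in\mathbb R}|p_J(E+i\varepsilon)|.$$
Write $R_\Lambda=(\mathfrak h_\Lambda-z)^{-1}$. By Cramer's rule, $|R_J(\min J,\max J)|=1/|p_J(z)|$. In particular, $|p_J(z)|\ge|\operatorname{Im}z|$.

**Lemma 7.** $\Delta_J(\varepsilon)\ge c\,\varepsilon^3\exp(c\,\varepsilon^\alpha|J|)$.

*Proof.* We first count eigenvalues near a point $E_0\in\Sigma$. By Theorem 3, $E_0$ lies in a band $I$ of some $x_k$ with $k\ge3$, $|I|\le\varepsilon$ and $|W_k|\le C\varepsilon^{-\alpha}$.

The operator on $W_k^3$ with periodic boundary conditions has three orthogonal eigenvectors with eigenvalues in $I$, one for each quasi-momentum $0,\pm2\pi/3$. Some nonzero combination $\psi$ of them vanishes at both endpoints. Place $\psi$ on an occurrence of $W_k^3$ in $J$. Then $(\mathfrak h_J-E_0)\psi$ is supported in that occurrence and has norm at most $\varepsilon\|\psi\|$. There are at least $c\varepsilon^\alpha|J|-1$ disjoint occurrences, so $\mathfrak h_J$ has at least that many eigenvalues within $\varepsilon$ of $E_0$.

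Suppose $\operatorname{dist}(E,\Sigma)\le\varepsilon$. Compare $|p_J(E+i\varepsilon)|$ with $|p_J(E+i\varepsilon/2)|\ge\varepsilon/2$, factor by factor. Every ratio is at least 1, and each eigenvalue within $2\varepsilon$ of $E$ gives a ratio of at least $\sqrt{20/17}$. Hence
$$|p_J(E+i\varepsilon)|\ge c\,\varepsilon\exp(c\,\varepsilon^\alpha|J|).\tag{13}$$
All zeros of $p_J$ lie in the convex hull of $\Sigma$. By monotonicity, (13) therefore also holds for $E$ outside this hull.

It remains to treat $E\in[E_-+\varepsilon,E_+-\varepsilon]$, where $(E_-,E_+)$ is a bounded gap of $\Sigma$. The gap contains at most two eigenvalues of $\mathfrak h_J$. Otherwise some combination $\psi\ne0$ of their eigenvectors would vanish at both ends of $J$ and satisfy
$$\big\|\big(\mathfrak h_{\mathbb Z}-\tfrac{E_-+E_+}2\big)\psi\big\|<\tfrac{E_+-E_-}2\|\psi\|,$$
which is impossible.

Write $p_J=p_0p_1$, where the monic polynomial $p_0$ collects the zeros in the gap. On the interval in question, $\varepsilon^2\le|p_0(E+i\varepsilon)|\le C$. Moreover, $\log|p_1(E+i\varepsilon)|$ is concave there, because $\log|x+i\varepsilon|$ is concave for $|x|\ge\varepsilon$. Its minimum is thus attained at an endpoint, where (13) applies. This costs at most a further factor $c\varepsilon^2$. ∎

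Let $J=[x+1,x+d-1]$ with $d\ge2$. Let $\Lambda\supset[x,x+d]$ be any interval, and put $\Lambda'=\Lambda\cap(-\infty,x+d-1]$. Two applications of the resolvent identity give, for $y\le x$ and $y'\ge x+d$,
$$R_\Lambda(y,y')=R_{\Lambda'}(y,x)\,R_J(x+1,x+d-1)\,R_\Lambda(x+d,y').$$
As in [4], we write the propagator as a contour integral of the resolvent. Take the rectangle with sides $\operatorname{Im}z=\pm\varepsilon$, $\operatorname{Re}z=-4$ and $\operatorname{Re}z=\lambda+4$. On the vertical sides, $|p_J|\ge2^{|J|}$. Hence
$$\|\mathbf 1_{\le x}e^{-it\mathfrak h_\Lambda}\mathbf 1_{\ge x+d}\|\le Ce^{\varepsilon|t|}\Big(\frac1{\varepsilon^2\Delta_J(\varepsilon)}+2^{-|J|}\Big).\tag{14}$$
By Lemma 7, this is at most $C\varepsilon^{-5}\exp(\varepsilon T-2c_0\varepsilon^\alpha d)$ for some $c_0>0$. Choose $\varepsilon=\min\{1,(c_0d/T)^{1/(1-\alpha)}\}$, so that $\varepsilon T\le c_0\varepsilon^\alpha d$. If $\varepsilon\ge1/T$, we obtain
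$$\|\mathbf 1_{\le x}e^{-it\mathfrak h_\Lambda}\mathbf 1_{\ge x+d}\|\le CT^5\exp\big(-c\min\{d,(d/T^\alpha)^{1/(1-\alpha)}\}\big).\tag{15}$$
If $\varepsilon<1/T$, then $c_0d<T^\alpha$ and (15) is trivial. It is also trivial for $d=1$.

We now pass to spins. Put $\sigma^\pm=\frac12(\sigma^1\pm i\sigma^2)$ and $f_y=\sigma_1^3\cdots\sigma_{y-1}^3\sigma_y^-$. These operators satisfy the canonical anticommutation relations, and [13]
$$f_y(t)=\sum_{y'}\big(e^{-2it\mathfrak h_{[1,N]}}\big)_{yy'}f_{y'}.\tag{16}$$
The observable $B$ commutes with $f_{y'}$ for $y'<x+d$, and $\|\sum_y\psi_yf_y\|=\|\psi\|_2$. So for $d\ge2$ and $y\in\{x,x+1\}$, the norms of $[f_y(t),B]$ and $[f_y^*(t),B]$ are at most $\|B\|$ times the right side of (15), with new constants.

By the Leibniz rule, the same holds for $[K(t),B]$, where $K=2(f_x^*f_{x+1}+f_{x+1}^*f_x)$ is the term of $H_N$ that couples $x$ and $x+1$.

The evolution generated by $H_N-K$ keeps $A$ supported in $[1,x]$. Let $A_{t'}$ be the result of evolving $A$ for time $t-t'$ with $H_N-K$ and then for time $t'$ with $H_N$. By the Jacobi identity,
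$$\frac d{dt'}[A_{t'},B]=i\big[K(t'),[A_{t'},B]\big]-i\big[A_{t'},[K(t'),B]\big].$$
The first term generates a unitary conjugation, and $[A_0,B]=0$. Therefore
$$\|[A(t),B]\|\le2\|A\|\,|t|\sup_{|t'|\le|t|}\|[K(t'),B]\|.$$
This proves (3), the case $d=1$ being trivial. ∎

## 5. Proof of Theorem 2

**The whole-line exponents.** Estimate (15) and its adjoint give $\alpha_u^+\le\alpha$ and $\tilde\alpha_u^\pm\le\alpha$.

For the reverse inequality, observe that (4) has the periodic solutions
$$\big(0,0,\sqrt D,0,0,-\sqrt D,\dots\big)\qquad\text{and}\qquad\Big(a,-\frac a{1-a},\dots\Big),$$
of periods six and two. The linearized recursion is $\zeta_{n+1}=x_{n-1}\zeta_n+x_n\zeta_{n-1}-\zeta_{n-2}$. Iterating it over one period, we find that the derivative of the return map on the invariant surface has determinant 1. Its trace is $D^2+2=2\cosh2\ell_3$ for the first orbit and $-s=-2\cosh\ell_2$ for the second.

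The two Lyapunov exponents are thus $\ell_3/3$ and $\ell_2/2$. By (1), $\tilde\alpha_u^\pm\ge\alpha$. Hence $\tilde\alpha_u^\pm=\alpha$, and the infimum in (1) equals $\chi$.

**Two auxiliary inequalities.** For $J=[1,n]$, the resolvent identity gives
$$R_J(n,1)=R_{[1,\infty)}(n,1)+R_J(n,n)R_{[1,\infty)}(n+1,1).$$
Writing the half-line resolvent as a Laplace transform, we get
$$\frac1{\Delta_{[1,n]}(\varepsilon)}\le\frac1\varepsilon\int_0^\infty e^{-\varepsilon t}\big(|U_n(t)|+|U_{n+1}(t)|\big)\,dt.\tag{17}$$
Next, following an idea of [2], take the expectation of $[\sigma_1^-(t),\sigma_{1+d}^+]$ in the state with all spins down. Using (16) and letting $N\to\infty$, we get
$$\mathcal C(d,t)\ge|U_{d+1}(2t)|.\tag{18}$$

**The rest of (a), and (b).** Suppose that $\sup_{n>t^\beta}|U_n(t)|=O(t^{-\infty})$ for some $\beta\in(0,\alpha)$. Then
$$\sup_{0\le t<n^{1/\beta}}|U_n(t)|=O(n^{-\infty}),$$
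by the assumption when $t\ge n$ and by (15) when $t\le n$.

Fix $\beta'\in(\beta,\alpha)$ and take $\varepsilon=n^{-1/\beta'}$. By (17), $1/\Delta_{[1,n]}(\varepsilon)=O(n^{-\infty})$. By linear recurrence, the word $h_1\cdots h_n$ also occurs inside $[-Cn,-1]$.

Apply (14) with $\Lambda=\mathbb Z$ to both occurrences. It shows that the mass of $e^{-it\mathfrak h_{\mathbb Z}}e_0$ outside $[-Cn,Cn]$ is $O(n^{-\infty})$, uniformly in $|t|\le n^{1/\beta'}$. The $p$th moment is therefore $O((1+|t|)^{p\beta'})$ for every $p$. So $\tilde\alpha_u^+\le\beta'<\alpha$, a contradiction.

This proves $\alpha_u^+\ge\alpha$ and completes (a). Since $\beta<\alpha$ was arbitrary, (b) follows from (18).

**Part (c).** Suppose such a $\xi$ exists. Fix $\varepsilon\in(0,1]$ and take $M\ge\xi/\varepsilon$. In (17), use (18) for $t\le2M(n-1)$ and the bound $|U_n|\le1$ for larger $t$. This gives $1/\Delta_{[1,n]}(\varepsilon)=O(e^{-\xi n})$.

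For every $\omega$, the normalized eigenvalue counting measures of $\mathfrak h_{[1,n]}$ converge to the density of states measure $\mathcal N$. Hence
$$\int\log|E+i\varepsilon-E'|\,d\mathcal N(E')\ge\xi\qquad\text{for all }E\in\mathbb R,\ 0<\varepsilon\le1.$$
Let $\varepsilon\downarrow0$. By the Thouless formula, the Lyapunov exponent of the Fibonacci Hamiltonian is at least $\xi$ at every real energy. But it vanishes on $\Sigma$ [8], a contradiction. ∎
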